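\documentclass[a4paper,11pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\title{The Nakamura number without acyclicity:\\ A proof with one short cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\yprefx}{\{\,i: y\succ_i x\,\}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
When preferences are only required to have maximal elements on an agenda,
the Nakamura number still determines whether the core of a simple game can be
empty, and it does the same for the core without majority dissatisfaction.
Kumabe and Mihara (2011) prove this by constructing a cycle or a transfinite
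sequence as long as the Nakamura number.
We show that a cycle of length at most three always suffices.
The resulting proof takes a few lines, treats finite and infinite agendas at once,
and uses no ordinal numbers.
Replacing the three alternatives by three groups of alternatives proves their
theorem on winning sets that need not be coalitions.
For that theorem, the definition of the kappa number must allow a winning set
to be used more than once; a counterexample shows that it fails otherwise.

\emph{Journal of Economic Literature} Classifications: C71, D71, C02.
\end{abstract}

\section{Introduction}

\subsection{The Nakamura number and long cycles}

The \emph{Nakamura number}~$\nu$ of a simple game counts how many winning
coalitions it takes to leave no player in all of them.
\citet{nakamura79} shows that, on a finite agenda~$B$, every profile of acyclic
preferences has a nonempty \emph{core} exactly when $\#B<\nu$.
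\citet{km08} give a more elementary proof, valid for any algebra of coalitions.

\citet{km11} drop acyclicity and ask only that each player have a maximal
alternative in~$B$.
Their main theorem (Theorem~2)\footnote{Numbered statements of that paper are
cited from the version arXiv:1107.0431.}
says that the same inequality is then necessary and sufficient on every agenda,
finite or infinite, both for the core and for a subset of it, the
\emph{core without majority dissatisfaction}.
Their Theorem~3 treats winning sets outside the algebra of coalitions,
with the \emph{kappa number} in place of~$\nu$.

Their proofs are the only ones we know of.
Sufficiency is brief, and the work lies in emptying the core when $\#B\ge\nu$.
For finite~$\nu$, they build a cycle of length~$\nu$.
For infinite~$\nu$, they build a transfinite sequence of length~$\nu$, which has no
last term because infinite cardinals are limit ordinals.
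A second relation then disposes of the unused alternatives.
The theorem on the kappa number also requires ordinal sums and an estimate of
their cardinality.

\subsection{A short cycle suffices}

Long cycles are unavoidable for acyclic preferences:
a social cycle of length less than~$\nu$ is supported by coalitions with a common
member, whose own preference would be cyclic.
Our observation is that \emph{this player is harmless once acyclicity is dropped},
because her maximal alternative may lie off the cycle.

We therefore put three alternatives on a cycle, as in Condorcet's paradox,
and let each remaining alternative be beaten by one of the three.
Every alternative, on the cycle or not, is assigned a winning coalition that
objects to it.
If these coalitions have empty intersection, each player is left with an alternative
to which she does not object.
The picture is the same for every value of~$\nu$.\footnote{%
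Attaching one coalition to each arrow of a fixed relation is the standard device in
this literature, and \citet{km11} use it too; our change is in the relation.
Cycles made of groups of alternatives, as in Section~\ref{sec:ext}, are familiar from
the theory of effectivity functions \citep{keiding85}.
In that theory \citet{abdou10} obtains cycles of order two or three, but from a
maximality assumption on the distribution of power. No such assumption is made here.}

\subsection{Overview of the results}

Theorem~\ref{main} is the main theorem of \citet{km11} in its full generality:
the players, the algebra, the game, and the agenda are all arbitrary.
We keep their arguments for the easy implications and prove the remaining one by
a single formula, (\ref{profile}) below.
Proposition~\ref{linear} recovers their refinement to linear orders;
nothing else depends on it.

Theorem~\ref{extended} is their theorem on the kappa number, proved by the same
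construction.
One correction is needed there.
Their definition gives each winning set a single cover by coalitions, whereas their
proof may give it several.
We adopt the definition that their proof uses, since the stated equivalence is false
under the literal one (Example~\ref{ex:kappa}).

\section{Preliminaries}

\subsection{Two facts about cardinal numbers}

We assume the axiom of choice and write $\#A$ for the cardinality of~$A$.
The following facts are standard \citep[e.g.,][]{hj84};
the second is used only for Theorem~\ref{extended}.
\begin{itemize}
\item[(F1)] If $A\neq\emptyset$ and $\#A\le\#B$, then some map sends $B$ onto~$A$.
That is, $A$ can be listed as $(a_x)_{x\in B}$, with repetitions allowed.
\item[(F2)] An infinite set $B$ can be partitioned into three sets of
cardinality~$\#B$.
\end{itemize}

\subsection{Framework}

The setting is that of \citet{km11}.
There is a nonempty set~$N$ of players, with a Boolean algebra $\B\subseteq 2^N$ of
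\textbf{coalitions}.
A \textbf{simple game} is a nonempty collection~$\W$ of nonempty coalitions,
called \textbf{winning}.
Its \textbf{Nakamura number} $\nu(\W)$ is the least cardinality of a subcollection
of~$\W$ with empty intersection.
If there is none, $\nu(\W)=+\infty$, a symbol that exceeds all cardinals.
The intersection of an empty family is taken to be~$N$, so $\nu(\W)\ge2$.

There is also a set $X$ of at least two \textbf{alternatives}, whose subsets are
called \textbf{agendas}.
A \textbf{preference} is a relation $\succ$ on~$X$ that is asymmetric:
$x\succ y$ and $y\succ x$ never both hold.
An element $x$ of an agenda~$B$ is \textbf{maximal} if $y\succ x$ for no $y\in B$.
A list $\p=(\succ_i)_{i\in N}$ of preferences is \textbf{measurable} if
$\yprefx$ is a coalition for all $x,y\in X$.
It is a \textbf{profile for~$B$} if, in addition, each $\succ_i$ has a maximal
element in~$B$.

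\section{The two cores}

Fix an agenda $B$ and a list $\p$ of preferences.
The players \textbf{dissatisfied} with $x\in B$ form the set
\[
D_x=\bigcup_{y\in B}\yprefx .
\]
Since $i\notin D_x$ just means that $x$ is maximal for~$i$,
\begin{equation}\label{max}
\text{every player has a maximal element in $B$}
\iff \bigcap_{x\in B}D_x=\emptyset .
\end{equation}

\begin{definition}\label{cores}
Say that $y$ \textbf{dominates} $x$ if $\yprefx$ contains a member of~$\W$.
The \textbf{core} $C(\W,B,\p)$ consists of the $x\in B$ dominated by no $y\in B$.
The \textbf{core without majority dissatisfaction} $C^+(\W,B,\p)$ consists of the
$x\in B$ for which $D_x$ contains no member of~$\W$.
\end{definition}

Because $\yprefx\subseteq D_x$ for all $x,y\in B$, we have
\begin{equation}\label{incl}
C^+(\W,B,\p)\subseteq C(\W,B,\p).
\end{equation}

\section{Nonemptiness of the cores}

\subsection{The results for a simple game}

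\begin{theorem}[{\citealp[Theorem~2]{km11}}]\label{main}
For every simple game $\W$ and every agenda~$B$, the following are equivalent:\\
\textup{(i)}~$\#B<\nu(\W)$;\\
\textup{(ii)}~$C^+(\W,B,\p)\neq\emptyset$ for every profile $\p$ for~$B$;\\
\textup{(iii)}~$C(\W,B,\p)\neq\emptyset$ for every profile $\p$ for~$B$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii).
If $C^+(\W,B,\p)$ is empty, each $D_x$ contains a winning coalition~$S_x$.
By~(\ref{max}) these have empty intersection, so $\nu(\W)\le\#B$.

\medskip
(ii)$\Rightarrow$(iii) follows from~(\ref{incl}).

\medskip
(iii)$\Rightarrow$(i).
Suppose $\#B\ge\nu(\W)$, so that $\#B\ge2$.
By (F1), there is a list $(S_x)_{x\in B}$ of winning coalitions with empty
intersection.
Take a set $T\subseteq B$ of $\min\{3,\#B\}$ alternatives and any map
$f\colon B\to T$ that permutes $T$ in a single cycle.
Define
\begin{equation}\label{profile}
y\succ_i x \iff x\in B,\quad y=f(x),\quad\text{and}\quad i\in S_x .
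\end{equation}
Each $\succ_i$ is asymmetric.
Indeed, if $y\succ_i x$ and $x\succ_i y$, then $x$ and $y$ lie in $T$ and $f$ sends
each to the other; this forces $B=T=\{x,y\}$, and then $i\in S_x\cap S_y=\emptyset$.
Each set $\yprefx$ is $S_x$ or~$\emptyset$, so $\p$ is measurable.
Since $D_x=S_x$, it is a profile for~$B$ by~(\ref{max}).
Every $x\in B$ is dominated by $f(x)$, so the core is empty.
\end{proof}

The next example shows the construction for an infinite Nakamura number.

\begin{example}
Let $N=X=B=\{0,1,2,\ldots\}$ and $\B=2^N$, and let the cofinite sets be winning,
so that $\nu(\W)=\aleph_0$.
Take $S_x=N\setminus\{x\}$, and let $f(x)$ be the remainder of $x+1$ on division by~$3$.
Player $i$ prefers $f(x)$ to $x$ for every $x\neq i$, so her one maximal alternative
is~$i$.
Every alternative is dominated by $0$, $1$, or~$2$.
\end{example}

A short cycle is not available for \textbf{linear orders}, that is, transitive
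preferences that compare any two distinct alternatives.
The same list $(S_x)_{x\in B}$ nevertheless gives a brief proof for them.

\begin{prop}[{\citealp[Proposition~1]{km11}}]\label{linear}
Theorem~\ref{main} remains true if the profiles for~$B$ in \textup{(ii)} and
\textup{(iii)} are restricted to those in which each player has exactly one maximal
element in~$B$, or to those consisting of linear orders.
\end{prop}

\begin{proof}
Either restriction preserves (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and a linear
order has at most one maximal element in~$B$.
So it is enough to turn the list $(S_x)_{x\in B}$ above into a profile of linear orders
with an empty core.
We assign each player~$i$ a loss $\ell_i(x)\ge0$ at each $x\in B$.\footnote{%
The finite case is the classical rotation of a cycle, also used by \citet{km11}.
The infinite case is a numerical version of their division of the alternatives into
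a preferred and a less-preferred class.}
If $B$ is finite, place it on a circle and let $\ell_i(x)$ be the least number of
clockwise steps from $x$ to some $z$ with $i\notin S_z$.
If $B$ is infinite, take a function $\varepsilon\colon B\to(0,1]$ with no minimum, and
let $\ell_i(x)$ be $\varepsilon(x)$ if $i\in S_x$ and $0$ otherwise.
In both cases:
\begin{itemize}
\item[(a)] for each $x$, the loss $\ell_i(x)$ is determined by the membership of~$i$
in finitely many fixed coalitions;
\item[(b)] $\ell_i(x)=0$ exactly when $i\notin S_x$;
\item[(c)] for each $x$, some $y\in B$ satisfies $\ell_i(y)<\ell_i(x)$ for all
$i\in S_x$ (the next point on the circle, or any $y$ with
$\varepsilon(y)<\varepsilon(x)$).
\end{itemize}
Put $\ell_i=1$ outside~$B$.
Let $i$ prefer smaller losses, breaking ties in favor of the earlier alternative in a
fixed well-ordering of~$X$.
These linear orders are measurable by~(a).
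By~(b), the earliest $x\in B$ with $i\notin S_x$ is maximal for~$i$.
By~(c), the core is empty.
\end{proof}

\subsection{The results for a collection of winning sets}\label{sec:ext}

\subsubsection{The kappa number}

Now let $\W'$ be any nonempty collection of nonempty subsets of~$N$, called
\textbf{winning sets}.
They need not be coalitions.\footnote{\citet{km11} draw them from a collection
$\B'\supseteq\B$. Taking $\B'=2^N$ loses no generality.}
Profiles remain measurable with respect to~$\B$, and Definition~\ref{cores}
and~(\ref{incl}) apply with $\W'$ for~$\W$.
A \textbf{cover} of a winning set is a collection of coalitions whose union contains it.

\begin{definition}
For a cardinal $\lambda$, a \textbf{$\lambda$-system} is a family
$(W_j,\Z_j)_{j\in J}$, where $W_j\in\W'$ and $\Z_j$ is a cover of~$W_j$, such that
\[
\#J\le\lambda,\qquad \#\Z_j\le\lambda\ \text{ for all } j,\qquad
\bigcap_{j\in J}\bigcup\Z_j=\emptyset .
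\]
Let $\kappa^*(\W')$ be the least $\lambda$ for which a $\lambda$-system exists.
Let $\kappa(\W')$ be the least $\lambda$ for which one exists with pairwise
distinct~$W_j$.
Each is $+\infty$ if there is no such~$\lambda$.
\end{definition}

Clearly $2\le\kappa^*(\W')\le\kappa(\W')$.
The number $\kappa$ is the kappa number exactly as \citet[Definition~2]{km11} define it.
Their proof of sufficiency, however, attaches a winning set $W_x$ and a cover of it to
each alternative~$x$.
Two alternatives may receive the same winning set with different covers, so the number
that their argument bounds is~$\kappa^*$.

\begin{remark}
The two numbers agree if every superset of a winning set is winning:
given a $\lambda$-system, use the distinct unions $\bigcup\Z_j$ as the winning sets,
keeping one cover for each.
If $\W'\subseteq\B$, both equal $\nu(\W')$, because the $W_j$ in a $\lambda$-system have
empty intersection and each winning set can be covered by itself.
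\end{remark}

In general the difference matters.

\begin{example}\label{ex:kappa}
Let $N=\{0,1,2,\ldots\}$ and $P=N\setminus\{0\}$.
Let $\B$ consist of the finite subsets of~$P$ and their complements in~$N$, and let
$\W'=\{\{0\},P\}$.
Any cover of either winning set has a cofinite union, and two cofinite sets meet.
Hence $\kappa(\W')=+\infty$.

Take $X=B=\{x_0,x_1,\ldots\}$.
For each $k\ge1$, let player~$k$ alone prefer $x_k$ to~$x_0$, and let everyone except
player~$k$ prefer $x_{k+1}$ to~$x_k$.
There are no other preferences.
The relations are asymmetric, since the preferred alternative always has the larger
index, and they are measurable.
For every $k\ge0$ we have $D_{x_k}=N\setminus\{k\}$.
These sets have empty intersection, and each contains a winning set.
So $\p$ is a profile for~$B$, and
\emph{$C^+(\W',B,\p)$ is empty although $\#B<\kappa(\W')$}.
\end{example}

\subsubsection{The result for the extended framework}

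An alternative may now have to be beaten by many others, one for each coalition in a
cover.
To make room for them, we enlarge each point of the short cycle to a group.

\begin{theorem}[{\citealp[Theorem~3]{km11}}, with $\kappa^*$ for $\kappa$]\label{extended}
For every collection $\W'$ of winning sets and every agenda~$B$, the following are
equivalent:\\
\textup{(i)}~$\#B<\kappa^*(\W')$;\\
\textup{(ii)}~$C^+(\W',B,\p)\neq\emptyset$ for every profile $\p$ for~$B$.\\
They imply the following statement, which in general does not imply them:\\
\textup{(iii)}~$C(\W',B,\p)\neq\emptyset$ for every profile $\p$ for~$B$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii).
If $C^+(\W',B,\p)$ is empty, each $D_x$ contains a winning set~$W_x$.
The coalitions $\yprefx$, $y\in B$, form a cover $\Z_x$ of $W_x$ with union~$D_x$.
By~(\ref{max}), $(W_x,\Z_x)_{x\in B}$ is a $\#B$-system, so $\kappa^*(\W')\le\#B$.

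\medskip
(ii)$\Rightarrow$(i).
Suppose $\#B\ge\kappa^*(\W')$, so that $\#B\ge2$.
By (F1), there is a $\#B$-system $(W_x,\Z_x)_{x\in B}$.
Put $U_x=\bigcup\Z_x$.
Partition $B$ into $\min\{3,\#B\}$ nonempty groups, using (F2) to give each
cardinality $\#B$ if $B$ is infinite.
Arrange the groups in a cycle, and let $G(x)$ be the group after the one containing~$x$.

There are coalitions $S_{xy}$ with $U_x=\bigcup_{y\in G(x)}S_{xy}$.
If $B$ is infinite, list $\Z_x$ by (F1).
If $B$ is finite, so is $\Z_x$, and we may take $S_{xy}=U_x\in\B$.
Define
\[
y\succ_i x \iff x\in B,\quad y\in G(x),\quad\text{and}\quad i\in S_{xy}.
\]
As before, $y\succ_i x$ and $x\succ_i y$ would force $B=\{x,y\}$ and
$i\in U_x\cap U_y=\emptyset$.
Each set $\yprefx$ is $S_{xy}$ or~$\emptyset$, and $D_x=U_x$, so $\p$ is a profile
for~$B$ by~(\ref{max}).
Since $D_x\supseteq W_x$ for all $x\in B$, the set $C^+(\W',B,\p)$ is empty.

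\medskip
(ii)$\Rightarrow$(iii) follows from~(\ref{incl}).

\medskip
(iii)$\not\Rightarrow$(ii).
In Example~\ref{ex:kappa}, (ii) fails.
But there every coalition containing a winning set has player~$0$ as a member.
Her maximal alternatives are therefore in the core at every profile for~$B$.\footnote{%
The assertions (ii)$\Rightarrow$(i) and (iii)$\not\Rightarrow$(i) also hold with
$\kappa$ in~(i).
The first follows from $\kappa^*\le\kappa$.
For the second, change the two winning sets of Example~\ref{ex:kappa} to the set of odd
numbers and the set of positive even numbers.
Covering them by singletons gives $\kappa\le\aleph_0=\#B$, and the argument about
player~$0$ still applies.}
\end{proof}

\begin{remark}
Statement (iii) has an exact threshold of its own.
The coalitions that contain a winning set form a simple game~$\widehat{\W}$.
At a measurable profile, $\W'$ and $\widehat{\W}$ define the same dominance relation.
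By Theorem~\ref{main}, (iii) holds if and only if $\#B<\nu(\widehat{\W})$.
\end{remark}

\end{document}
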